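# Pruning knockoff selections

Claude

*Autonomous unpublished manuscript*

**Abstract.** The output of a variable selection procedure is often read at several resolutions. A geneticist, for instance, reports both variants and genes, and wants each list to contain few false discoveries. The multilayer knockoff filter achieves this by letting the selections at one resolution prune those at the others. However, its false discovery rate (FDR) guarantee requires every target level to be divided by 1.93. We determine how much correction is needed. The multiplicative correction cannot be dropped: the worst case behind it is approached by valid model-X knockoffs with only two layers. It can nevertheless be replaced by an additive one. If the ordinary knockoff filter estimates that it has made $B$ false discoveries, then adding $1+\lceil\sqrt{B+1}\rceil$ to the estimate gives finite-sample FDR control at the nominal level. This holds at every layer, and after any data-dependent pruning that respects the estimate. The coefficient of $\sqrt B$ is the best possible. We also give a multiscale estimate whose cost, when $R$ selections are pruned to $r$, is at most of order $\sqrt{r\log(eR/r)}+\log(eR)$, and we prove a matching lower bound.

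## 1 Introduction

### 1.1 Motivation

We study how to control the FDR of a knockoff selection that is subsequently *pruned*. This problem arises whenever discoveries at different resolutions must agree. In genetic association studies, for example, one may wish to report a variant only if its gene or locus is also reported (Katsevich and Sabatti, 2019; Sesia et al., 2020). The gene-level analysis then removes variants from the variant-level selection, and vice versa. Both analyses use the same data, so the removals may fall mostly on true discoveries.

The multilayer knockoff filter of Katsevich and Sabatti (2019) accounts for this by raising all thresholds until the estimated false discovery proportion (FDP) of the pruned set is acceptable at every layer. The resulting thresholds are not stopping times, so the martingale proof of Barber and Candès (2015) does not apply. Katsevich and Sabatti instead take a supremum over all thresholds, which costs a factor of 1.93 however many discoveries are made. They remark that this worst-case analysis will usually not be tight.

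An analyst must therefore either nearly halve the target level or give up the nominal guarantee. This leaves two questions. Is the factor needed for the multilayer filter? If so, can another filter give the same guarantee at a cost that vanishes in large problems? We answer both affirmatively.

### 1.2 Setup

There are $p$ variables and $M$ partitions of them into groups, called *layers*. Each group is null or non-null. For $\mathcal S\subseteq[p]$, let $\mathcal S_m$ be the set of groups in layer $m$ that meet $\mathcal S$. Given levels $q_m\in(0,1)$, we seek a selection $\widehat{\mathcal S}$ such that

$$
\mathrm{FDR}_m:=\mathbb E\left[\frac{\#\{\text{null groups in }\widehat{\mathcal S}_m\}}{1\vee|\widehat{\mathcal S}_m|}\right]\le q_m\qquad\text{for all }m\in[M].
$$

Each group $g$ in layer $m$ has a knockoff statistic $W^m_g$. Our only assumption is the usual one, which holds for fixed-X, model-X and group knockoffs (Barber and Candès, 2015; Candès et al., 2018; Dai and Barber, 2016).

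**Assumption 1.1 (Sign flips).** In each layer, conditional on that layer's magnitudes and non-null signs, the signs of the nonzero null statistics are i.i.d. uniform on $\{\pm1\}$.

Nothing is assumed about the dependence between layers. For $t>0$, put

$$
P_m(t):=\#\{g:W^m_g\ge t\},\qquad n_m(t):=1+\#\{g:W^m_g\le -t\}.
$$

Let $\mathcal W_m$ be the set of nonzero magnitudes in layer $m$. The ordinary knockoff+ filter uses the threshold

$$
T_m:=\min\{t\in\mathcal W_m:n_m(t)\le q_mP_m(t)\},
$$

with $\min\emptyset=\infty$. It makes $R_m:=P_m(T_m)$ selections and estimates that $B_m:=n_m(T_m)$ of them are false.

An *estimate* is a function $f(n,B)\ge n$, defined for integers $1\le n\le B$.

**Definition 1.2 (Multilayer filter with estimate $f$).** For $\mathbf t=(t_1,\dots,t_M)$, let $\mathcal S(\mathbf t)$ be the set of variables whose group in layer $m$ has statistic at least $t_m$ for every $m$. Call $\mathbf t$ *feasible* if, for every $m$,

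$$
t_m\in\mathcal W_m,\qquad t_m\ge T_m,\qquad f\big(n_m(t_m),B_m\big)\le q_m|\mathcal S(\mathbf t)_m|.
$$

The filter returns $\mathcal S(\mathbf t)$ at the least feasible $\mathbf t$, and the empty set if there is none.

Since $\mathcal S(\mathbf t)$ grows as $\mathbf t$ decreases, the coordinatewise minimum of two feasible vectors is feasible. The filter is therefore well defined. Katsevich and Sabatti's method uses $f=cn$, and their theorem gives FDR control for $c=1.93$. We call the filter with $f=n$ *uncorrected*.

### 1.3 Our contributions

- In Section 2, we prove that $f=n+1+\lceil\sqrt{B+1}\rceil$ controls the FDR at every layer, in finite samples. When a fixed fraction of the selections survives pruning, this lowers the effective level by $O(R_m^{-1/2})$ rather than by a constant factor.
- In the same section, we give a multiscale estimate for heavy pruning. Its cost vanishes whenever the number of survivors is much larger than $\log(eR_m)$.
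- In Section 3, we show that these results cannot be substantially improved. We identify the smallest valid multiplier $c$, prove that the coefficient of $\sqrt B$ cannot be lowered, and match the multiscale estimate up to constants. We also show that no valid procedure of any form can track the uncorrected filter to better than square-root accuracy.

### 1.4 Related work

**Multilayer FDR control.** Simultaneous control across partitions was introduced for p-values by Barber and Ramdas (2017). The closest work to ours is Katsevich and Sabatti (2019). We use their filter and their idea of bounding a maximum over thresholds. We differ in taking that maximum only beyond a stopping time, and in letting the correction depend on the stopped state.

**E-values and self-consistency.** Ren and Barber (2024) express the knockoff filter through e-values. Any set that is self-consistent with these e-values controls the FDR (Blanchard and Roquain, 2008; Wang and Ramdas, 2022), and Gablenz and Sabatti (2025) use this to build multilayer procedures without the factor 1.93. There, however, each threshold is set at some level $\alpha$ before the layers are combined. Taking $\alpha=q$ leaves almost no room for pruning, while taking $\alpha<q$ confines the output to the level-$\alpha$ selection. Our thresholds adapt to the pruning that actually occurs.

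**Post hoc guarantees.** Katsevich and Ramdas (2020) bound the number of false discoveries along the entire knockoff path with high probability. Their bounds have a prespecified offset and a multiplier larger than one. Ours hold in expectation, with a data-dependent offset, and the multiplier can equal one. They are simultaneous FDR guarantees in the sense of Xu et al. (2025). For p-values, Su (2018) studies the worst case over self-consistent sets, and Katsevich et al. (2023) treat prespecified filters.

## 2 Knockoff selection with an additive correction

### 2.1 Reducing to a single layer

Fix a layer and drop the index $m$. Let $V(t)$ be the number of null groups with $W_g\ge t$. We call an estimate $f$ *safe* if, under Assumption 1.1 and for every $q$,

$$
\mathbb E\left[\max_{t\ge T}\frac{V(t)}{f(n(t),B)}\right]\le1, \tag{1}
$$

where the maximum is zero if $T=\infty$.

**Proposition 2.1.** *Let $f$ be safe. Let $\mathcal C$ be any random set of groups that is either empty or satisfies*

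$$
\mathcal C\subseteq\{g:W_g\ge t\}\quad\text{and}\quad f(n(t),B)\le q|\mathcal C|
$$

*for some $t\ge T$. Then the FDR of $\mathcal C$ is at most $q$. In particular, the multilayer filter with estimate $f$ has $\mathrm{FDR}_m\le q_m$ for all $m$.*

Indeed, the FDP of a nonempty $\mathcal C$ is at most $V(t)/|\mathcal C|\le qV(t)/f(n(t),B)$. Both $\mathcal C$ and $t$ may depend on the data in any way. The proposition thus also covers the removal of redundant findings, budget constraints and manual curation.

### 2.2 High-level idea: a majorant for all stopping times

Order the nonzero null statistics by decreasing magnitude. Let $a_k$ and $d_k$ count the positive and negative signs among the first $k$. The number $\tau$ of nulls with magnitude at least $T$ is a stopping time when $k$ runs backwards. We split the analysis at $\tau$.

1. *After $\tau$,* the threshold is arbitrary. We bound the conditional expectation of $\max_{k\le\tau}a_k/(1+d_k+h)$, for any offset $h$, by an explicit function of $(a_\tau,d_\tau)$.
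2. *Up to $\tau$,* the non-nulls determine when the process stops, and they are unknown. We therefore treat the bound from the first step as the reward in an optimal stopping problem. As in Snell (1952), it suffices to dominate the reward by a supermartingale whose initial mean is at most one.

The usual supermartingale $a_k/(1+d_k)$ does not dominate the reward when $a_k$ is small. Adding a quadratic term repairs this, and we use

$$
U_k:=\frac14+\frac12\cdot\frac{a_k}{1+d_k}+\frac14\cdot\frac{a_k(a_k-1)}{(1+d_k)(2+d_k)}. \tag{2}
$$

### 2.3 Two safe estimates

For integers $h\ge3$ and $B\ge1$, define

$$
\lambda(h,B):=\max\left\{1,\ \frac{h-1}{h-2}\cdot\frac{B}{B+h}\right\}.
$$

This is nondecreasing in $B$, and it equals one exactly when $B\le h(h-2)$.

**Theorem 2.2.** *For any integer-valued function $h=h(B)\ge3$, the estimate $f(n,B)=\lambda(h,B)\,(n+h)$ is safe. In particular, so is*

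$$
f_{\mathrm{sq}}(n,B):=n+1+\big\lceil\sqrt{B+1}\,\big\rceil .
$$

The proof is in Appendix A.2. The offset $\sqrt B$ is wasteful when pruning is so heavy that $n\ll\sqrt B$. One can then choose a smaller $h$, or use the following estimate, which adapts to every scale at once. See Appendix A.3 for the proof.

**Theorem 2.3.** *There is an absolute constant $C_0$ such that*

$$
f_{\mathrm{ms}}(n,B):=n+C_0\Big(\sqrt{n\log(eB/n)}+\log(eB)\Big)
$$

*is safe.*

### 2.4 Comparison with the uncorrected filter

The filter with $f=1.93n$ is the uncorrected filter run at the levels $q_m/1.93$. The next proposition, proved in Appendix A.4, gives the corresponding comparison for our estimates. It holds for every realization of the data.

**Proposition 2.4.** *Suppose that the uncorrected filter at levels $q^\circ_m$ returns $\mathcal S^\circ\ne\emptyset$, and put $r_m:=|\mathcal S^\circ_m|$. The filter with estimate $f_{\mathrm{sq}}$ at levels $q_m$ returns a superset of $\mathcal S^\circ$ provided that*

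$$
q_m^\circ\le q_m-\frac{1+\lceil\sqrt{q_mR_m+1}\,\rceil}{r_m}\qquad\text{for all }m.
$$

*The same holds for $f_{\mathrm{ms}}$ provided that, for all $m$, we have $q_m^\circ\le q_m$ (which implies $r_m\le R_m$) and*

$$
q_m^\circ\le q_m-C_0\,\frac{\sqrt{r_m\log(eR_m/r_m)}+\log(eR_m)}{r_m}.
$$

**Example 2.5.** With $q=0.1$ and $r=0.8R$, we obtain the following effective levels $q^\circ$.

| $R$ | 100 | 1,000 | 10,000 |
|---|---|---|---|
| $f=1.93n$ | 0.0518 | 0.0518 | 0.0518 |
| $f=f_{\mathrm{sq}}$ | 0.0375 | 0.0850 | 0.0958 |

As the first column shows, the improvement is not uniform: the multiplicative correction can be preferable for small selections. We have also made no attempt to optimize $C_0$, so Theorem 2.3 should be read as a statement about rates.

## 3 Lower bounds

### 3.1 A second layer can force any threshold

Our lower bounds use two layers with $q_1=q_2=q$, where the first layer consists of the individual variables. In this section, $a_k$ and $d_k$ count the positive and negative terms among the first $k$ of a sequence of i.i.d. uniform signs $X_1,X_2,\dots$.

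**Proposition 3.1.** *Let $f$ be nondecreasing in both arguments, let $N\ge1$, and let $k=k(X_1,\dots,X_N)\in[N]$ be arbitrary. There is a two-layer model-X problem on $2N+\lceil f(N+1,N+1)/q\rceil$ variables, with valid knockoffs and knockoff statistics, in which the filter selects exactly $a_k$ null variables and*

$$
|\widehat{\mathcal S}|=\max\big\{a_k,\ \lceil f(1+d_k,1+d_N)/q\rceil\big\}.
$$

The construction, given in Appendix B.1, is deliberately adversarial. It limits what can be guaranteed for arbitrary knockoff statistics and is not meant to describe typical behavior.

### 3.2 The smallest valid multiplier

Let $c_*:=\mathbb E[\sup_{k\ge1}a_k/(1+d_k)]$. This is the quantity that Katsevich and Sabatti (2019) bound by 1.93. Sufficiency in the following theorem is their argument, and necessity is new.

**Theorem 3.2.** *The filter with $f=cn$, $c\ge1$, controls the FDR in all problems and at all levels if and only if $c\ge c_*$. If $1/q\ge2$ is an integer, then the supremum of the FDR of the uncorrected two-layer filter is at least $q(3/2-2^{-1/q})$.*

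At $q=0.1$, for example, the uncorrected filter can have FDR above $0.149$.

### 3.3 Optimality of the additive correction

We first show that the coefficient in $f_{\mathrm{sq}}$ is sharp.

**Theorem 3.3.** *Fix $q\in(0,1)$, $\kappa\in(0,1)$ and $A\ge0$. There is a two-layer problem in which the filter with $f=n+\kappa\sqrt B+A$ has $\mathrm{FDR}_1>q$.*

Next, a monotone estimate that pays $O(\sqrt B)$ at $n=B$ must pay as much as $f_{\mathrm{ms}}$, up to constants, at smaller $n$.

**Theorem 3.4.** *Let $f$ be nondecreasing in both arguments, with $f(B,B)\le B+A\sqrt B$ for all $B$. Suppose that its filter has $\mathrm{FDR}_1\le q$ in every two-layer problem. Then there are $c,C>0$, depending only on $A$ and $q$, such that*

$$
f(n,B)\ge n+c\Big(\sqrt{n\log(eB/n)}+\log(eB)\Big)\qquad\text{whenever }B\ge Cn.
$$

Finally, a correction of square-root order cannot be avoided by leaving the class of filters in Definition 1.2.

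**Theorem 3.5.** *For each $q\in(0,1)$ there is $c>0$ with the following property. For arbitrarily large $p$, there is a two-layer problem on $p$ variables in which the uncorrected filter returns a set $\mathcal S^\circ$ of size at least $cp$, and every selection $\widehat{\mathcal S}$ with $\mathrm{FDR}_1\le q$ satisfies*

$$
\mathbb E\big|\widehat{\mathcal S}\,\triangle\,\mathcal S^\circ\big|\ge c\sqrt p .
$$

Theorems 3.2–3.5 are proved in Appendices B.2–B.4.

## A Proofs for Section 2

### A.1 Backwards supermartingales

Condition throughout on the magnitudes and the non-null signs. Let $N$ be the number of nonzero null statistics. Define $a_k$ and $d_k=k-a_k$ as in Section 2.2 for $0\le k\le N$, breaking ties by index. Let $\mathcal F_k:=\sigma(a_k,\dots,a_N)$.

Write $k(t)$ for the number of nulls with magnitude at least $t$, and put $\tau:=k(T)$. Both $n(t)$ and $P(t)$ are functions of $a_{k(t)}$, and $T$ is found by examining the thresholds in increasing order. Hence $\tau$ is a backwards stopping time and $B$ is $\mathcal F_\tau$-measurable.

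**Lemma A.1.** *For every integer $h\ge1$, both $U_k$ in (2) and*

$$
L_k:=\prod_{j=0}^{2h}\Big(1+\frac{a_k}{1+d_k+j}\Big)
$$

*are backwards supermartingales. Moreover, $\mathbb E[U_\tau]\le1$.*

*Proof.* Suppose that $G\ge0$ satisfies, whenever $a+d\ge1$,

$$
G(a,d)\ge G(a-1,d)\mathbf 1\{a\ge1\}+G(a,d-1)\mathbf 1\{d\ge1\}. \tag{3}
$$

Put $g_k:=G(a_k,d_k)/\binom k{a_k}$. Given $\mathcal F_k$, the $k$th sign is positive with probability $a_k/k$. Thus $\mathbb E[g_{k-1}\mid\mathcal F_k]$ is the right side of (3) at $(a_k,d_k)$, divided by $\binom k{a_k}$. This is at most $g_k$.

By Pascal's rule, (3) holds for

$$
G=\binom{a+d}{a-1},\qquad G=\binom{a+d}{a-2},\qquad G=\binom{a+d+2h+1}{a},
$$

where a binomial coefficient with negative lower index is zero. The first two choices give the two ratios in (2), and the third gives $L_k$. For the first two, $\mathbb E[g_N]=2^{-N}\sum_aG(a,N-a)\le1$. Hence $\mathbb E[U_\tau]\le\mathbb E[U_N]\le1$ by optional stopping. ∎

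From now on, write

$$
b:=1+d_\tau\le B,\qquad \mu:=\frac{a_\tau}b,\qquad Y_h:=\max_{k\le\tau}\frac{a_k}{1+d_k+h}.
$$

Since $n(t)\ge1+d_{k(t)}$, we have

$$
\frac{V(t)}{n(t)+h}\le Y_h\qquad\text{for all }t\ge T. \tag{4}
$$

Substituting $a_\tau=\mu b$ in (2) gives

$$
U_\tau=\mu+\frac{(\mu-1)^2}4-\frac{\mu(1+\mu)}{4(b+1)}. \tag{5}
$$

**Lemma A.2.** *For every integer $h\ge1$ and every $\mathcal F_\tau$-measurable $y\ge\mu$,*

$$
\mathbb E[Y_h\mid\mathcal F_\tau]\le\frac1{2h}\Big(1+\mu\sum_{j=0}^{2h}\frac b{b+j}\Big), \tag{6}
$$

$$
\mathbb E[(Y_h-y)_+\mid\mathcal F_\tau]\le\frac{1+\mu}{2h}\Big(\frac{1+\mu}{1+y}\Big)^{2h}. \tag{7}
$$

*Proof.* The function $x\mapsto\log(1+a/x)$ is convex on $(0,\infty)$. Jensen's inequality therefore gives

$$
L_k\ge\Big(1+\frac{a_k}{1+d_k+h}\Big)^{2h+1}.
$$

By the maximal inequality for nonnegative supermartingales, started at $\tau$,

$$
\mathbb P(1+Y_h\ge x\mid\mathcal F_\tau)\le\min\{1,\ L_\tau x^{-(2h+1)}\}\qquad\text{for }x>0.
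$$

Integrating over $x>0$ yields

$$
\mathbb E[1+Y_h\mid\mathcal F_\tau]\le\frac{2h+1}{2h}L_\tau^{1/(2h+1)}.
$$

Bounding the geometric mean $L_\tau^{1/(2h+1)}$ by the arithmetic mean gives (6). Integrating instead over $x>1+y$, and using $L_\tau\le(1+\mu)^{2h+1}$, gives (7). ∎

### A.2 Proof of Theorem 2.2

The main step is to show that $U_\tau$ dominates the reward.

**Lemma A.3.** *For every integer $h\ge3$, we have $\mathbb E[Y_h\mid\mathcal F_\tau]\le\lambda(h,b)\,U_\tau$.*

*Proof.* Call a triple $(u,v,\beta)$ *good* if

$$
u+v\mu+\frac\beta4\mu(1+\mu)\le\mu+\frac{(\mu-1)^2}4\qquad\text{for all }\mu\ge0.
$$

Good triples form a convex set, and decreasing a coordinate preserves goodness. With $x=\mu-1$, the right side minus the left side equals

$$
\frac{1-\beta}4x^2+\Big(1-v-\frac{3\beta}4\Big)x+\Big(1-u-v-\frac\beta2\Big).
$$

A triple with $\beta<1$ is therefore good if

$$
\Big(1-v-\frac{3\beta}4\Big)^2\le(1-\beta)\Big(1-u-v-\frac\beta2\Big). \tag{8}
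$$

By (5) and (6), it suffices to show that the following triple is good for every $b\ge1$:

$$
Q_b:=\left(\frac1{2h\lambda(h,b)},\ \ \frac1{2h\lambda(h,b)}\sum_{j=0}^{2h}\frac b{b+j},\ \ \frac1{b+1}\right).
$$

We check three triples and then interpolate.

*Three good triples.* Put $\theta:=(h-2)/(h-1)$, $b_*:=h(h-2)$ and $D:=h(h-1)$. Define

$$
\begin{aligned}
Q^{(1)}&:=\Big(\frac16,\ 0.44,\ \frac12\Big),\\
Q^{(*)}&:=\Big(\frac1{2h},\ \theta\,\frac{2h+1}{2h}\Big(1+\frac{h+1}{3hb_*}\Big),\ \frac1{b_*+1}\Big),\\
Q^{(\infty)}&:=\Big(\frac\theta{2h},\ \theta\,\frac{2h+1}{2h},\ 0\Big).
\end{aligned}
$$

For $Q^{(1)}$, the left side of (8) is below $0.035$ and the right side exceeds $0.07$.

For $Q^{(\infty)}$, we have $1-v=(h+2)/(2D)$ and $1-u-v=2/D$. So (8) reads $(h+2)^2\le8h(h-1)$, which holds for $h\ge3$.

For $Q^{(*)}$, put $s:=(2h+1)(h+1)/(6h^2)$ and $\rho:=h/(h-1)$. Since $\theta/b_*=1/D$,

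$$
1-v=\frac{h/2+1-s}D,\qquad 1-u-v=\frac{3/2-s}D,\qquad\beta=\frac\rho D.
$$

Thus (8) becomes

$$
\Big(\frac h2+1-s-\frac{3\rho}4\Big)^2\le(D-\rho)\Big(\frac32-s-\frac\rho2\Big).
$$

At $h=3$, the left side is below $0.74$ and the right side exceeds $1.04$. For $h\ge4$, we have $1/3<s\le15/32$ and $1<\rho\le4/3$. The left side is then at most $(h/2-1/12)^2$, and the right side is at least $0.36(h^2-h-4/3)$. The second bound minus the first is at least $0.11h^2-0.28h-0.49$, which is positive for $h\ge4$.

*The case $1\le b\le b_*$.* Here $\lambda(h,b)=1$. In terms of $\beta=1/(b+1)$,

$$
\frac b{b+j}=\frac{1-\beta}{1+(j-1)\beta},
$$

which is convex in $\beta$ for each integer $j\ge0$. At $b=1$, the second coordinate of $Q_b$ is $(2h)^{-1}\sum_{i=1}^{2h+1}i^{-1}$. This decreases in $h$ and is below $0.44$ at $h=3$, so $Q_1\le Q^{(1)}$ coordinatewise. The next case shows that $Q_{b_*}\le Q^{(*)}$. By convexity, $Q_b$ is dominated by a convex combination of $Q^{(1)}$ and $Q^{(*)}$, and so is good.

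*The case $b\ge b_*$.* Here $1/\lambda(h,b)=\theta(b+h)/b$. Pairing opposite terms and using $b+2h\ge h^2$, we get

$$
\begin{aligned}
\sum_{j=0}^{2h}\frac{b+h}{b+j}
&=\sum_{i=-h}^h\Big(1+\frac{i^2}{(b+h)^2-i^2}\Big)\\
&\le(2h+1)\Big(1+\frac{h(h+1)}{3b(b+2h)}\Big)
\le(2h+1)\Big(1+\frac{h+1}{3hb}\Big).
\end{aligned}
$$

Consequently,

$$
Q_b\le\Big(\frac\theta{2h}\Big(1+\frac hb\Big),\ \ \theta\,\frac{2h+1}{2h}\Big(1+\frac{h+1}{3hb}\Big),\ \ \beta\Big).
$$

The right side equals $Q^{(*)}$ at $b=b_*$ and tends to $Q^{(\infty)}$ as $b\to\infty$. Its coordinates are convex in $\beta$ because $1/b=\beta/(1-\beta)$. Hence $Q_b$ is dominated by a convex combination of these two good triples. ∎

*Proof of Theorem 2.2.* The integer $h=h(B)$ is $\mathcal F_\tau$-measurable, and $\lambda(h,B)\ge\lambda(h,b)$. By (4) and Lemmas A.3 and A.1,

$$
\mathbb E\left[\max_{t\ge T}\frac{V(t)}{\lambda(h,B)(n(t)+h)}\right]\le\mathbb E\left[\frac{Y_h}{\lambda(h,b)}\right]\le\mathbb E[U_\tau]\le1.
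$$

For $h=1+\lceil\sqrt{B+1}\rceil$, we have $h\ge3$ and $h(h-2)\ge B$, so $\lambda(h,B)=1$. ∎

### A.3 Proof of Theorem 2.3

Let $H$ be the smallest power of two that is at least $\max\{64,\sqrt B\}$, and let $\mathcal H:=\{64,128,\dots,H\}$. Define

$$
\gamma_h:=3(H/h)^{1/h}-2,\qquad
\tilde f(n,B):=\min_{h\in\mathcal H}\ \gamma_h\Big(1+\frac2h\Big)\Big(1+\frac4h\Big)(n+h).
$$

We show that $\tilde f$ is safe and that $\tilde f\le f_{\mathrm{ms}}$ for a suitable $C_0$.

*Safety.* Let $h'$ be the smallest integer with $h'\ge3$ and $h'(h'-2)\ge b$. Lemma A.3 gives $\mathbb E[Y_{h'}\mid\mathcal F_\tau]\le U_\tau$.

If $h\ge h'$, then $Y_h\le Y_{h'}$. If $h\in\mathcal H$ and $h<h'$, then $h'>64$ and $b>(h'-1)(h'-3)\ge h'^2/2$. In that case,

$$
Y_{h'}\ge\frac{a_\tau}{b+h'}\ge\frac\mu{1+2/h}.
$$

Using $Y_h\le\gamma_h\mu+(Y_h-\gamma_h\mu)_+$ and $\gamma_h\ge1$, we obtain

$$
Z:=\max_{h\in\mathcal H}\frac{Y_h}{\gamma_h(1+2/h)}\le Y_{h'}+\sum_{h\in\mathcal H,\ h<h'}(Y_h-\gamma_h\mu)_+ . \tag{9}
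$$

We claim that $\mathbb E[Z\mid\mathcal F_\tau]\le(1+4/H)U_\tau$. This is immediate if the sum is empty. Otherwise $h'>64$ and $b>3000$, and there are two cases.

1. Suppose that $\mu\ge1/2$. Then
$$
\frac{1+\gamma_h\mu}{1+\mu}\ge1+\frac{\gamma_h-1}3=(H/h)^{1/h}.
$$
By (7), the sum in (9) has conditional mean at most $\sum_{h\in\mathcal H}(1+\mu)h/(2H^2)\le(1+\mu)/H$. The claim follows because $U_\tau\ge1/4+\mu/2\ge(1+\mu)/4$.

2. Suppose that $\mu<1/2$. Applying (7) with $y=\mu$ to every term in (9) gives
$$
\mathbb E[Z\mid\mathcal F_\tau]\le\mu+\frac3{4h'}+\sum_{h\in\mathcal H}\frac3{4h}\le\mu+\frac9{256}.
$$
By (5), $U_\tau\ge\mu+\frac1{16}-\frac3{16(b+1)}$, which is larger.

Since $h\le H$ on $\mathcal H$, (4) shows that the maximum in (1) for $\tilde f$ is at most $Z/(1+4/H)$. As $H$ is $\mathcal F_\tau$-measurable, the mean of this variable is at most $\mathbb E[U_\tau]\le1$.

*Size.* Put $\ell:=\log(eB/n)\ge1$ and $x:=\max\{\sqrt{n\ell},\ell\}$. Since $n\ell\le B$ and $\ell\le2\sqrt B$, we have $x\le2H$. Let $h$ be the smallest element of $\mathcal H$ with $h\ge x/2$, so that $h\le64x$.

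Using $H\le64\sqrt B$, we find

$$
\log(H/h)\le\log\big(128\sqrt{B/n}\big)\le5\ell .
$$

Because $\ell/h\le2$, it follows that $\gamma_h(1+2/h)(1+4/h)\le1+C\ell/h$ for an absolute constant $C$. Therefore

$$
\tilde f(n,B)\le n+h+\frac{Cn\ell}h+C\ell\le n+(64+3C)x .
$$

This is at most $f_{\mathrm{ms}}(n,B)$ with $C_0=64+3C$. ∎

### A.4 Proof of Proposition 2.4

Let $\mathbf t^\circ$ be the thresholds of the uncorrected filter. Fix a layer and write $n:=n(t^\circ)$. Then $n\le q^\circ r\le qP(t^\circ)$. It follows that $t^\circ\ge T$, that $r\le R$, and that $n\le B\le qR$.

For $f_{\mathrm{sq}}$, the hypothesis now gives

$$
f_{\mathrm{sq}}(n,B)\le q^\circ r+1+\big\lceil\sqrt{qR+1}\,\big\rceil\le qr .
$$

For $f_{\mathrm{ms}}$, the map $x\mapsto x\log(eR/x)$ increases on $(0,R]$, so $n\log(eB/n)\le r\log(eR/r)$. Again $f_{\mathrm{ms}}(n,B)\le qr$. In either case $\mathbf t^\circ$ is feasible, so the output contains $\mathcal S(\mathbf t^\circ)=\mathcal S^\circ$. ∎

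## B Proofs for Section 3

### B.1 Proof of Proposition 3.1

*The model.* Take $N$ null variables, one *partner* for each of them, and $F:=\lceil f(N+1,N+1)/q\rceil$ *fillers*. There is one observation $X$, whose coordinates are i.i.d. uniform signs. The nulls are $X_1,\dots,X_N$. The response $Y$ is an injective real-valued function of the partners and fillers, so these are exactly the non-null variables. Write $Y_j$ for the sign of non-null variable $j$ as decoded from $Y$.

Layer 2 pairs each null with its partner and leaves the fillers as singletons. Each of its groups $g$ contains exactly one non-null variable $j(g)$. In both layers we take $\widetilde X=-X$. These are valid knockoffs, since they are functions of $X$ and every swap preserves the law of $(X,-X)$.

Let $\mathcal C(X)$ consist of the positive nulls among the first $k=k(X)$, together with enough fillers, taken in a fixed order, to reach the size in the proposition. There are enough fillers because $f$ is monotone.

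*The statistics.* It suffices to define these on $\{\widetilde X=-X\}$, which is preserved by swaps. In layer 1, put

$$
W^1_j:=\begin{cases}(N+1-j)X_j,&j\text{ null},\\ 0,&j\text{ a partner},\\ (N+1)X_jY_j,&j\text{ a filler}.\end{cases}
$$

In layer 2, put $\sigma_g:=X_{j(g)}Y_{j(g)}$, define $X^*_j:=\sigma_gX_j$ for $j\in g$, and let

$$
W^2_g:=\sigma_g\,\mathbf 1\{g\cap\mathcal C(X^*)\ne\emptyset\}.
$$

Swapping variable $j$ with its knockoff flips $W^1_j$ and no other statistic in layer 1. Swapping group $g$ flips $\sigma_g$ and fixes $X^*$, so it flips $W^2_g$ and no other statistic in layer 2. Both are thus valid knockoff statistics. On the observed data, $\sigma_g=1$ and $X^*=X$.

*The output.* Since $qF\ge N+1$, we have $T_1=1$ and $B_1=1+d_N$. Layer 2 has $|\mathcal C|\ge1/q$ statistics equal to one and no negative statistics, so $T_2=B_2=1$.

Every $\mathcal S(\mathbf t)$ is contained in $\mathcal C$, because layer 2 excludes the groups that miss $\mathcal C$ and layer 1 excludes the partners. At $\mathbf t=(N+1-k,1)$, we have $\mathcal S(\mathbf t)=\mathcal C$, and this set meets $|\mathcal C|$ groups in each layer. This vector is feasible, since

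$$
f(1,1)\le f(1+d_k,1+d_N)\le q|\mathcal C|.
$$

The filter therefore returns $\mathcal C$. ∎

For later use, note that the FDP in layer 1 is

$$
\min\Big\{1,\ \frac{a_k}{\lceil f(1+d_k,1+d_N)/q\rceil}\Big\}\ \ge\ q\,\Gamma_k,
\qquad
\Gamma_k:=\min\Big\{\frac1q,\ \frac{a_k}{1+f(1+d_k,1+d_N)}\Big\}. \tag{10}
$$

### B.2 Proof of Theorem 3.2

Write $\Xi:=\sup_{k\ge1}a_k/(1+d_k)$. If $c\ge c_*$, then $cn$ is safe, because $\max_tV(t)/n(t)$ is stochastically dominated by $\Xi$.

For necessity, apply Proposition 3.1 with the $k$ that maximizes the FDP, and let $N\to\infty$. Since $q\lceil cn/q\rceil\le(c+q)n$, monotone convergence shows that the supremum of $\mathrm{FDR}_1/q$ is at least

$$
\mathbb E\Big[\min\Big\{\frac1q,\ \frac{\Xi}{c+q}\Big\}\Big].
$$

As $q\downarrow0$, this tends to $c_*/c$, which exceeds one if $c<c_*$.

If $c=1$ and $1/q$ is an integer, there is no rounding in (10), and the same argument gives the lower bound $\mathbb E[\min\{1/q,\Xi\}]$. By the strong law of large numbers, $\Xi\ge1$ almost surely. Also, $\Xi\ge j$ whenever the first $j$ signs are positive. Hence

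$$
\mathbb E[\min\{1/q,\Xi\}]\ge1+\sum_{j=2}^{1/q}2^{-j}=\frac32-2^{-1/q}.\qquad∎
$$

### B.3 Proofs of Theorems 3.3 and 3.5

We first bound the amount by which $\Gamma_N$ can fall below one.

**Lemma B.1.** *If $f(B,B)\le B+A\sqrt B$ for all $B$, then $\sqrt N(1-\Gamma_N)_+$ is bounded in $L^2$ by a constant depending only on $A$.*

*Proof.* On $\{\Gamma_N<1\}$, the denominator $1+f(1+d_N,1+d_N)$ exceeds both $a_N$ and $d_N$, and hence exceeds $N/2$. Thus

$$
(1-\Gamma_N)_+\le\frac2N\big(|a_N-d_N|+2+A\sqrt{N+1}\big).
$$

The result follows from $\mathbb E[(a_N-d_N)^2]=N$. ∎

Now let $f=n+\kappa\sqrt B+A$ with $\kappa,A\ge0$, and put $\kappa':=\kappa/\sqrt2$. Fix a finite set $J\subset(0,1]$ containing $1$. In Proposition 3.1, choose $k$ to maximize $\Gamma_k$ over $\{\lceil xN\rceil:x\in J\}$.

For $k=\lceil xN\rceil$, we have $d_k/N\to x/2$ and $(1+d_N)/N\to1/2$ in probability. Moreover, $(a_k-d_k)/\sqrt N$ converges in distribution to $\omega_x$, jointly over $x\in J$, where $\omega$ is a standard Brownian motion. Hence

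$$
\sqrt N\Big(\max_{x\in J}\Gamma_{\lceil xN\rceil}-1\Big)\ \xrightarrow{d}\ 2\max_{x\in J}\frac{\omega_x-\kappa'}x .
$$

The negative parts on the left are uniformly integrable by Lemma B.1, applied with the constant $\kappa+A$. Fatou's lemma and (10) therefore give

$$
\liminf_{N\to\infty}\sqrt N\Big(\frac{\mathrm{FDR}_1}q-1\Big)\ge2\,\mathbb E\Big[\max_{x\in J}\frac{\omega_x-\kappa'}x\Big]. \tag{11}
$$

*Proof of Theorem 3.3.* By time inversion, $\sup_{0<x\le1}(\omega_x-\kappa')/x$ has the law of $\sup_{s\ge1}(\omega_s-\kappa's)$. The all-time maximum of a Brownian motion with drift $-\kappa'$, started at zero, is exponential with mean $1/(2\kappa')$. The mean of our supremum is thus

$$
-\kappa'+\frac1{2\kappa'}=\frac{1-\kappa^2}{\sqrt2\,\kappa}>0.
$$

By continuity of paths and monotone convergence, the right side of (11) is positive for some finite $J$. So $\mathrm{FDR}_1>q$ for large $N$. ∎

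*Proof of Theorem 3.5.* Take $\kappa=A=0$ and $J=\{1/2,1\}$. The right side of (11) equals $\mathbb E|2\omega_{1/2}-\omega_1|>0$. Hence $\mathcal S^\circ$ has FDR at least $q+c'/\sqrt N$ for some $c'>0$ and all large $N$. Also,

$$
|\mathcal S^\circ|\ge\max\{a_k,d_k\}\ge N/4 .
$$

For any set $\mathcal S$,

$$
\mathrm{FDP}(\mathcal S^\circ)-\mathrm{FDP}(\mathcal S)\le1-\frac{|\mathcal S\cap\mathcal S^\circ|}{\max\{|\mathcal S|,|\mathcal S^\circ|\}}\le\frac{|\mathcal S\,\triangle\,\mathcal S^\circ|}{|\mathcal S^\circ|}.
$$

The first inequality is trivial if $\mathcal S$ is empty. Otherwise, the middle term is the total variation distance between the uniform laws on the two sets.

Taking expectations gives $\mathbb E|\widehat{\mathcal S}\,\triangle\,\mathcal S^\circ|\ge c'\sqrt N/4$. The theorem follows because $p=2N+\lceil(N+1)/q\rceil$. ∎

### B.4 Proof of Theorem 3.4

Here $c$ and $C$ denote positive constants that depend only on $A$ and $q$ and may change from line to line. We use the standard binomial lower bound, a consequence of Stirling's formula: with absolute constants,

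$$
\mathbb P(a_k\ge k/2+y)\ge c\,e^{-Cy^2/k}\qquad\text{for }0\le y\le k/2. \tag{12}
$$

Fix $n$ and $B$ with $\ell:=\log(B/n)$ sufficiently large. Put

$$
N:=B-1,\qquad x:=\big\lceil\max\{\sqrt n,\ f(n,B)+1-n\}\big\rceil,\qquad k_0:=2n+2x-1.
$$

We claim that

$$
x\ge c\big(\sqrt{n\ell}+\ell\big). \tag{13}
$$

If $k_0>N$, then $x>B/2-n\ge B/4$, and (13) holds.

Otherwise, let $E:=\{a_{k_0}\ge n+2x\}=\{d_{k_0}\le n-1\}$. In Proposition 3.1, choose $k=k_0$ on $E$ and $k=N$ off $E$. On $E$, monotonicity gives

$$
1+f(1+d_{k_0},1+d_N)\le1+f(n,B)\le n+x .
$$

Since $x\ge\sqrt n$, it follows that on $E$,

$$
\Gamma_{k_0}\ge\min\Big\{\frac1q,\ 1+\frac x{n+x}\Big\}\ge1+\frac c{\sqrt n}.
$$

FDR control, (10) and Lemma B.1 now yield

$$
1\ge\mathbb E[\Gamma_k]\ge1+\frac{c\,\mathbb P(E)}{\sqrt n}-\frac C{\sqrt B}.
$$

Thus $\mathbb P(E)\le Ce^{-\ell/2}$. On the other hand, (12) with $y=x+1/2$ gives $\mathbb P(E)\ge c\,e^{-Cx^2/(n+x)}$. For large $\ell$, these bounds imply $x^2/(n+x)\ge c\ell$. Hence $x^2\ge cn\ell$ and $x\ge c\ell$, which proves (13).

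For large $\ell$, (13) forces $x>\max\{\sqrt n+1,4\}$. The definition of $x$ then gives

$$
f(n,B)-n>x-2\ge x/2 .
$$

Finally, for $\ell\ge1$, we have $\log(eB/n)\le2\ell$ and $\log(eB)\le2\ell+\sqrt n$. Together with (13), this proves the theorem. ∎
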